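\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lk}{lk}

\title[A short proof of Lisca's theorem]
{A short proof of Lisca's theorem on\\ fillable open books of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lisca proved that if an open book with one-holed torus page supports a Stein
fillable contact structure on an $L$-space, then its monodromy is a product of
right-handed Dehn twists. We give a shorter proof, which needs only a weak
symplectic filling. We cancel the left-handed twists by attaching symplectic
handles. By Donaldson's theorem the cocores of these handles are vertices of a
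cube, and a positive factorization can be read off from their coordinates.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be the one-holed torus and $G$ its mapping class group relative to the
boundary. For $h\in G$, let $(Y_h,\xi_h)$ be the contact manifold supported by
the open book $(T,h)$. Call $h$ \emph{positive} if it is a product, possibly
empty, of right-handed Dehn twists. By a \emph{filling} we mean a connected weak
symplectic filling. Stein fillings are examples.

\begin{thm}\label{main}
If $Y_h$ is a Heegaard Floer $L$-space and $\xi_h$ is fillable, then $h$ is
positive.
\end{thm}

\subsection*{Previous results}
For any page, a positive monodromy gives a Stein fillable contact structure
\cite{LP,Gi}. The converse holds for planar pages (Wendl \cite{We}) and fails in
genus two (Wand \cite{Wa}; Baker, Etnyre and Van Horn-Morris \cite{BEV}).
For Stein fillings, Theorem~\ref{main} is due to Lisca \cite[Theorem~1.1]{Li},
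and his is the only proof I know of. Brejevs and Wand \cite{BW} showed that the
$L$-space hypothesis cannot be dropped. Related results for torus bundles are
in \cite{GL,DL}.

\subsection*{What is new}
The main contribution is a simpler proof. The extension to weak fillings, which
I have not found in the literature, is a by-product.

We share three inputs with Lisca: Baldwin's list of $L$-spaces, the
Ozsv\'ath--Szab\'o theorem on their fillings, and Donaldson's theorem. We also
borrow his idea of deleting the coordinates of a lattice embedding that occur
in only one vector. The following parts of his proof are no longer needed.
\begin{itemize}
\item The remaining Floer theory: Baldwin's computations of contact invariants
and correction terms, and Plamenevskaya's theorem \cite{Pl}, which is used to
show that $c_1=0$ for all Stein fillings \cite[\S2]{Li}.
\item The chain-link surgery diagram, the identification of the open book and
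the spin structure in that diagram, and the gluing of Spin$^c$ structures
\cite[\S4]{Li}.
\item The two inductions on blow-ups, one in $G$ and one in the lattice
\cite[\S\S3, 5]{Li}.
\end{itemize}
Instead, we cancel the negative letters in a normal form of $h$ by attaching
handles. The new boundary is a circle bundle over $\R P^2$, which we cap with
the disc bundle. A comparison of norms shows that the cocores of the handles
are vectors $(\pm\frac12,\dots,\pm\frac12)$ (Section~\ref{s:geom}). Counting
their sign changes then gives the factorization (Section~\ref{s:alg}).
Section~\ref{s:crit}, which is not needed for Theorem~\ref{main}, recovers
Lisca's explicit criterion for positivity.

The motivation is that this circle bundle is the link of a singularity of type
$D$, whose fillings were classified by Ohta and Ono \cite{OO}. We do not use
their classification.

\section{Background and a reduction}\label{s:back}

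Take $T$ to be $\R^2/\Z^2$ minus a small open disc centred at
$(\frac12,\frac12)$. Let $\alpha,\beta$ be the images of the coordinate axes,
let $x,y$ be the right-handed twists along them, and put $z=(xy)^3$. We use
three standard facts and the three theorems just mentioned.

\begin{enumerate}
\item[(F1)] (See \cite{FM}.) We have $G=\langle x,y\mid xyx=yxy\rangle$. The
element $z$ is central. It is represented by the involution $-1$ of $T$,
corrected by a half twist in a collar of $\partial T$. The homomorphism
$\rho\colon G\to SL_2(\Z)$ with
$\rho(x)=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\rho(y)=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$
sends $z$ to $-I$ and has kernel $\langle z^2\rangle$. In particular, an element
of $\ker\rho$ with exponent sum zero is trivial.

\item[(F2)] (See \cite{Et,EH,HKM}.) Inserting $x^{\pm1}$ or $y^{\pm1}$ into the
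monodromy amounts to $(\mp1)$-surgery, relative to the page framing, on a copy
of $\alpha$ or $\beta$ in a page. For a positive letter this is a Legendrian
surgery, so attaching the corresponding $2$-handle to a filling gives a filling.
A negatively stabilized open book supports an overtwisted contact structure,
which is not fillable.

\item[(F3)] (Gompf \cite[\S4]{Go}.) The number $c_1^2-2\chi-3\sigma$ is the same
for all fillings of a given contact rational homology sphere. It is a homotopy
invariant of the plane field.

\item[(F4)] (Baldwin \cite[Theorem~4.1]{Ba}, using Murasugi's normal form.)
Every $Y_{zy^m}$, $m\in\Z$, is an $L$-space. If $Y_h$ is an $L$-space, then $h$
is conjugate to one of
\begin{enumerate}
\item[(a)] $z^d\,x^{a_1}y^{-1}\cdots x^{a_N}y^{-1}$, with $N\ge1$, all
$a_j\ge0$, and $d\in\{-1,0,1\}$;
\item[(b)] $z^d\,y^m$, with $m\in\Z$ and $d=\pm1$;
\item[(c)] $z^d\,x^{-m}y^{-1}$, with $m\in\{1,2,3\}$ and $d\in\{-1,0,1,2\}$.
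\end{enumerate}

\item[(F5)] (Ozsv\'ath--Szab\'o \cite[Theorem~1.4]{OS}.) If one boundary
component of a filling is an $L$-space, then the boundary is connected and the
filling has $b_2^+=0$.

\item[(F6)] (Donaldson \cite{Do}.) If a closed oriented smooth $4$-manifold has
definite intersection form, then the form is diagonalizable over $\Z$.
\end{enumerate}

Positivity and fillability are invariant under conjugation. Both are preserved
by inserting a letter $x$ or $y$ into a word: for positivity, note that
$gxg'=(gxg^{-1})\,gg'$.

Let $h$ be in the list (F4), with $\xi_h$ fillable. If $d\le0$, then by inserting
positive letters we reach $x^ky^{-1}$ or $x^{-1}y^k$ for some $k\in\Z$. These are
negative stabilizations of annular open books, contradicting (F2). So $d\ge1$.
Since $z=yx^2yx^2$, the elements
\[
zx^{-3}y^{-1}=(yx)(xy)(yx)^{-1}\qquad\text{and}\qquad zy^{-1}=xyxyx
\]
are positive. This settles (c), (b) with $m\ge-1$, and (a) with $N=1$.
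For $a\in\Z^N$ write
\[
h(a)=z\,x^{a_1}y^{-1}\cdots x^{a_N}y^{-1}.
\]
It remains to prove Theorem~\ref{main} for $h=h(a)$ with $N\ge2$ and all
$a_j\ge0$. Fix such an $a$, and put
\[
A=a_1+\dots+a_N,\qquad K=A+4.
\]

\section{From a filling to vertices of a cube}\label{s:geom}

\begin{prop}\label{cube}
If $\xi_{h(a)}$ is fillable, then there are
$u_1,\dots,u_N\in\{\pm\frac12\}^K\subset\R^K$ with
\begin{equation}\label{gram}
\ip{u_i}{u_j}=\delta_{ij}+\tfrac14A-\tfrac12(a_{i+1}+\dots+a_j)
\qquad(i\le j).
\end{equation}
\end{prop}

\begin{proof}
Attach $N$ handles to a filling, as in (F2), to cancel the $N$ letters $y^{-1}$.
The result is a filling $X$ of $(Y,\xi)=(Y_{zx^A},\xi_{zx^A})$. Since $x$ is
conjugate to $y$, the manifold $Y$ is an $L$-space by (F4). The $u_j$ will be the
classes of the cocores of the handles.

\smallskip\noindent
\emph{Step 1: the Chern class.}
By (F5), $X$ is negative definite. Also $b_1(X)=0$: a surjection $H_1(X)\to\Z$
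would vanish on the finite group $H_1(Y)$, so it would give a connected double
cover with disconnected boundary, contrary to (F5). By duality $b_3(X)=0$.
Thus $c_1^2-2\chi-3\sigma=c_1^2+b_2-2$, for $X$ and likewise for every filling of
$(Y,\xi)$.

The positive word $(xy)^3x^A$ gives one such filling, namely $T\times D^2$ with
$A+6$ handles attached along copies of $\alpha$ and $\beta$. It has $\chi=A+5$,
so $b_2=K$. Its Chern class is represented by the cocycle of winding numbers of
the attaching curves \cite[\S3]{EO}, and these vanish in the flat trivialization
of the tangent bundle of $T$. So (F3) gives $c_1^2(X)+b_2(X)=K$.

Let $E=H_2(X;\R)=H_2(X,Y;\R)$. Minus the intersection form is a Euclidean inner
product on $E$. Put $b=\dim E$ and let $c\in E$ be dual to $c_1(X)$. We have
shown that
\begin{equation}\label{chern}
|c|^2=b-K.
\end{equation}

\smallskip\noindent
\emph{Step 2: the cocores.}
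Index the pages of the rational homology sphere $Y_z$ by $t\in[0,1]$, and write
$\gamma_t$ for the copy of an oriented curve $\gamma$ in page $t$. Place the
letters of $x^{a_1}y^{-1}\cdots x^{a_N}y^{-1}$ at successive levels in $(0,1)$,
the letters $x$ at $s_1,\dots,s_A$ and the letters $y^{-1}$ at $t_1,\dots,t_N$.
Then $Y$ is obtained from $Y_z$ by $(-1)$-surgery on the curves $\alpha_{s_k}$,
and $Y_{h(a)}$ is obtained from $Y$ by $(+1)$-surgery on the curves
$\beta_{t_j}$. Our handles undo the latter surgeries. Their cocores are
therefore disjoint discs $D_j\subset X$ with $\partial D_j=\beta_{t_j}$, each
inducing the framing $+1$ relative to the page. Put $u_j=[D_j]\in E$.

We first compute rational linking numbers in $Y_z$. Let
$\gamma\in\{\alpha,\beta\}$. Since $z$ maps $\gamma$ to itself with reversed
orientation, the chain $\gamma\times[0,t]-\gamma\times[t,1]$ has boundary
$\pm2\gamma_t$. This chain misses every page push-off of a copy of $\gamma$. So
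copies of the same curve have linking number $0$, and their page framings have
self-linking number $0$. The chain meets a copy of the other curve at level
$s\ne t$ exactly once, which gives
$\lk(\alpha_s,\beta_t)=\frac12\operatorname{sign}(t-s)$ for a suitable
orientation of $\alpha$.

The surgery from $Y_z$ to $Y$ thus has linking matrix $-I$. By the usual formula
for linking numbers after surgery, for $i\le j$,
\[
\lk_Y(\beta_{t_i},\beta_{t_j})
=\sum_{k=1}^A\lk(\alpha_{s_k},\beta_{t_i})\lk(\alpha_{s_k},\beta_{t_j})
=\tfrac14A-\tfrac12(a_{i+1}+\dots+a_j),
\]
where the page framing is used if $i=j$. The rational intersection number of two
disjoint surfaces in $(X,Y)$ is minus the linking number of their boundaries.
Taking into account the framing $+1$ when $i=j$, we obtain \eqref{gram}. In
particular,
\begin{equation}\label{norm}
|2u_j|^2=K.
\end{equation}

\smallskip\noindent
\emph{Step 3: $Y$ is a circle bundle over $\R P^2$ with fibre $\alpha$.}
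Split $T$ into an annulus around $\alpha$ and a disc with two holes. On the
annulus, $zx^A$ permutes the circles parallel to $\alpha$ by a reflection of the
interval. So the mapping torus of the annulus is a circle bundle over a M\"obius
band. On the disc with two holes, $zx^A$ is the half twist exchanging the holes.
So the rest of $Y$ is the exterior in $S^3$ of a closed $2$-braid with one
crossing. This is an unknot, and the circles parallel to $\alpha$ are its
meridians. Its exterior is therefore $S^1\times D^2$, with these circles of the
form $S^1\times\{\mathrm{pt}\}$. The fibration extends over it, proving the
claim.

Let $B$ be the associated disc bundle over $\R P^2$. It is a rational homology
ball, and it is orientable because $Y$ is. The group $H_1(Y)$ is generated by the
curves $\alpha,\beta$ of any page, and it surjects onto $H_1(B)=\Z/2$, killing
$\alpha$. Hence each $\partial D_j$ generates $H_1(B)$.

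\smallskip\noindent
\emph{Step 4: comparing norms.}
Form the closed manifold $M=X\cup_YB$, oriented like $X$, so that $H_2(M;\R)=E$.
Let
\[
L\subset\Lambda\subset L^*
\]
be the images in $E$ of the integral groups $H_2(X)$, $H_2(M)$ and
$H_2(M,B)=H_2(X,Y)$. By Poincar\'e duality, $L$ and $L^*$ are dual lattices.
By (F6), $\Lambda$ has an orthonormal basis $e_1,\dots,e_b$. The exact sequence
$H_2(M)\to H_2(M,B)\to H_1(B)$ and Step~3 show that, for each $j$,
\[
L^*=\Lambda+\Z u_j\qquad\text{and}\qquad 2u_j\in\Lambda.
\]

Fix $j$. For every $r$, \emph{at least one of $\ip{2u_j}{e_r}$ and
$\ip{c}{e_r}$ is an odd integer.} Indeed, if the integer $\ip{2u_j}{e_r}$ is
even, then $e_r$ pairs integrally with $L^*$, so $e_r\in L$. As $c_1(X)$ is
characteristic, $\ip{c}{e_r}\equiv|e_r|^2=1\pmod 2$.

On the other hand, \eqref{chern} and \eqref{norm} give
\[
\sum_{r=1}^b\left(\ip{2u_j}{e_r}^2+\ip{c}{e_r}^2\right)=K+(b-K)=b.
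\]
So for each $r$ one of the two numbers is $\pm1$ and the other is $0$. Thus $u_j$
has entries $\pm\frac12$ in the coordinates where $c$ vanishes, and $0$ in the
others. The former coordinates do not depend on $j$, and by \eqref{norm} there
are $K$ of them.
\end{proof}

\section{From vertices of a cube to a factorization}\label{s:alg}

For $p\in\R^N$ put $p_0=-p_N$ and $p_{N+1}=-p_1$. For $a'\in\Z^N$ define the
quadratic form
\[
q_{a'}(p)=\sum_{j=1}^N(p_{j+1}-p_j)^2+\sum_{j=1}^Na'_jp_j^2 .
\]
The following transfer-matrix argument is familiar from the theory of frieze
patterns; see \cite{MG}.

\begin{lem}\label{triv}
Suppose that $q_{a'}$ is positive semidefinite with nullity at least $2$. Then
the nullity is exactly $2$. If moreover $\sum_ja'_j=N-6$, then $h(a')=1$.
\end{lem}

\begin{proof}
At a null vector $p$ the gradient of $q_{a'}$ vanishes, that is,
$p_{j+1}-p_j=p_j-p_{j-1}+a'_jp_j$ for $1\le j\le N$. In terms of the row vectors
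$w_j=(p_j,\;p_j-p_{j-1})$, this says
\[
w_{j+1}=w_j\,\rho(x^{a'_j}y^{-1}).
\]
So $w_1$ determines $p$. Hence the nullity is $2$, and every $w_1\in\R^2$ occurs.
Since $w_{N+1}=-w_1$ and $\rho(z)=-I$, we get $\rho(h(a'))=I$. The exponent sum
of $h(a')$ is $6+\sum_ja'_j-N$, so the last claim follows from (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $u_1,\dots,u_N$ from Proposition~\ref{cube}, and put
\[
u_0=-u_N,\qquad v_j=u_j-u_{j-1}\in\{0,\pm1\}^K\quad(1\le j\le N).
\]
To find the inner products of the $v_j$, take mutually orthogonal vectors
$f_1,\dots,f_N,g_1,\dots,g_N$ in some Euclidean space, with $|f_j|^2=1$ and
$|g_j|^2=a_j$. By \eqref{gram}, the $u_j$ have the same inner products as the
vectors $f_j+\frac12(g_1+\dots+g_j-g_{j+1}-\dots-g_N)$. So the $v_j$ have the
same inner products as the vectors $f_j-f_{j-1}+g_j$, where $f_0=-f_N$. Hence
\begin{equation}\label{form}
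\Big|\sum_jp_jv_j\Big|^2=q_a(p)\qquad\text{and}\qquad|v_j|^2=a_j+2 .
\end{equation}

Because $u_N=-u_0$, each of the $K$ coordinates is nonzero in an odd number of
the $v_j$. Call a coordinate \emph{simple} if this number is $1$, and let $n$ be
the number of the other coordinates. Counting nonzero entries gives
\[
(K-n)+3n\le\sum_j|v_j|^2=K-4+2N,\qquad\text{so}\qquad n\le N-2 .
\]
Let $m_j$ be the number of simple coordinates that are nonzero in $v_j$, and put
$a'_j=a_j-m_j$. Deleting all simple coordinates leaves vectors $v'_j\in\R^n$,
and \eqref{form} becomes
\[
\Big|\sum_jp_jv'_j\Big|^2=q_a(p)-\sum_jm_jp_j^2=q_{a'}(p).
\]
So $q_{a'}$ is positive semidefinite with nullity at least $N-n\ge2$.
Lemma~\ref{triv} forces $n=N-2$. Then $\sum_ja'_j=A-(K-n)=N-6$, and the lemma
gives $h(a')=1$. Since $h(a)$ is obtained from the word $h(a')$ by inserting
letters $x$, it is positive.
\end{proof}

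\section{Lisca's explicit criterion}\label{s:crit}

For completeness we deduce the refinement \cite[Theorem~2.3]{Li}. The blow-down
argument below is classical; compare \cite[\S5]{Li} and \cite{MG}.
If $s\in\Z^N$, $N\ge3$ and $s_j=1$, the \emph{blow-down} of $s$ at $j$ is
obtained by deleting $s_j$ and subtracting $1$ from its two cyclic neighbours.
We write $s-2$ for $(s_1-2,\dots,s_N-2)$.

\begin{cor}
For $N\ge2$ and $a_1,\dots,a_N\ge0$, the following are equivalent:
\begin{enumerate}
\item $h(a)$ is positive;
\item $\xi_{h(a)}$ is Stein fillable;
\item $\xi_{h(a)}$ is weakly fillable;
\item some $s\in\Z^N$ with all $s_j\le a_j+2$ reduces to $(0,0)$ by blow-downs.
\end{enumerate}
\end{cor}

\begin{proof}
We have $q_{s-2}(p)=\sum s_jp_j^2-2\sum p_jp_{j+1}$. If $s'$ is the blow-down of
$s$ at $j$, then
\[
q_{s-2}(p)=(p_j-p_{j-1}-p_{j+1})^2+q_{s'-2}(p_1,\dots,\widehat{p_j},\dots,p_N).
\]
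So one of the two forms is positive semidefinite of nullity $2$ if and only if
the other is. For $N=2$ this property means $s=(0,0)$. For $N\ge3$ it forces
some $s_j=1$: every $s_j$ is positive because the coefficient of $p_jp_{j+1}$ is
nonzero, and the form would be definite if all $s_j\ge2$. By induction, the
property holds exactly when $s$ reduces to $(0,0)$. In that case
$\sum_j(s_j-2)=N-6$, since this holds for $(0,0)$ and a blow-down lowers both
sides by one.

Now (1)$\Rightarrow$(2)$\Rightarrow$(3) is standard \cite{LP,Gi}. For
(3)$\Rightarrow$(4), take $s_j=a'_j+2$ with $a'$ as in the proof of
Theorem~\ref{main}. For (4)$\Rightarrow$(1), Lemma~\ref{triv} gives $h(s-2)=1$,
and $h(a)$ is obtained from this word by inserting letters $x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEV} K.~Baker, J.~Etnyre and J.~Van Horn-Morris,
\emph{Cabling, contact structures and mapping class monoids},
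J. Differential Geom. 90 (2012), 1--80.

\bibitem{Ba} J.~Baldwin,
\emph{Heegaard Floer homology and genus one, one-boundary component open books},
J. Topol. 1 (2008), 963--992; arXiv:0804.3624.

\bibitem{BW} V.~Brejevs and A.~Wand,
\emph{Stein-fillability and positivity in the mapping class group},
arXiv:2405.07707.

\bibitem{DL} F.~Ding and Y.~Li,
\emph{Strong symplectic fillability of contact torus bundles}, arXiv:1608.00649.

\bibitem{Do} S.~Donaldson,
\emph{The orientation of Yang--Mills moduli spaces and $4$-manifold topology},
J. Differential Geom. 26 (1987), 397--428.

\bibitem{Et} J.~Etnyre,
\emph{Lectures on open book decompositions and contact structures},
Clay Math. Proc. 5 (2006), 103--141.

\bibitem{EH} J.~Etnyre and K.~Honda,
\emph{Tight contact structures with no symplectic fillings},
Invent. Math. 148 (2002), 609--626.

\bibitem{EO} J.~Etnyre and B.~Ozbagci,
\emph{Invariants of contact structures from open books},
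Trans. Amer. Math. Soc. 360 (2008), 3133--3151.

\bibitem{FM} B.~Farb and D.~Margalit,
\emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Gi} E.~Giroux,
\emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions
sup\'erieures}, Proc. ICM (Beijing, 2002), Vol.~II, 405--414.

\bibitem{GL} M.~Golla and P.~Lisca,
\emph{On Stein fillings of contact torus bundles}, arXiv:1412.0828.

\bibitem{Go} R.~Gompf,
\emph{Handlebody construction of Stein surfaces},
Ann. of Math. 148 (1998), 619--693.

\bibitem{HKM} K.~Honda, W.~Kazez and G.~Mati\'c,
\emph{Right-veering diffeomorphisms of compact surfaces with boundary},
Invent. Math. 169 (2007), 427--449.

\bibitem{Li} P.~Lisca,
\emph{Stein fillable contact $3$-manifolds and positive open books of genus one},
Algebr. Geom. Topol. 14 (2014), 2411--2430; arXiv:1304.1299.

\bibitem{LP} A.~Loi and R.~Piergallini,
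\emph{Compact Stein surfaces with boundary as branched covers of $B^4$},
Invent. Math. 143 (2001), 325--348.

\bibitem{MG} S.~Morier-Genoud,
\emph{Coxeter's frieze patterns at the crossroads of algebra, geometry and
combinatorics}, arXiv:1503.05049.

\bibitem{OO} H.~Ohta and K.~Ono,
\emph{Simple singularities and symplectic fillings},
J. Differential Geom. 69 (2005), 1--42.

\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o,
\emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004), 311--334.

\bibitem{Pl} O.~Plamenevskaya,
\emph{Contact structures with distinct Heegaard Floer invariants},
Math. Res. Lett. 11 (2004), 547--561.

\bibitem{Wa} A.~Wand,
\emph{Factorizations of diffeomorphisms of compact surfaces with boundary},
Geom. Topol. 19 (2015), 2407--2464.

\bibitem{We} C.~Wendl,
\emph{Strongly fillable contact manifolds and $J$-holomorphic foliations},
Duke Math. J. 151 (2010), 337--384.

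\end{thebibliography}

\end{document}
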